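# The classification of non-maximizing simple quartic surfaces, without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Güneş Aktaş showed by a machine computation that a non-maximizing simple quartic surface is determined by its configuration up to deformation and complex conjugation, and that exactly thirteen such configurations give non-real families. We prove both statements by hand, without listing the configurations. We do not re-derive the other part of her theorem, the tables of 390 maximizing and 39 extremal families.

## 1. Introduction

A quartic in $\mathbb P^3$ is *simple* if it has only ADE singularities. Its total Milnor number $\mu$ is at most 19, and it is *maximizing* if $\mu=19$. A *family* is an equisingular deformation class. It is *real* if complex conjugation preserves it.

**Known results.** Urabe and Yang [Y] found the possible sets of singularities. Degtyarev and Itenberg [DI] reduced the classification of families to lattice theory. Güneş Aktaş classified the non-special quartics [G1] and then all simple quartics [G2]. The main theorem of [G2] has two parts.

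* **(I)** The families are the perturbations of 390 maximizing and 39 extremal families, given in two tables.
* **(II)** A non-maximizing quartic is determined by its configuration up to deformation and conjugation. Exactly thirteen listed configurations give non-real families.

The proof of (II) in [G2] enumerates 8498 non-maximizing configurations in GAP and applies Miranda–Morrison theory [MM] to each. The later treatment [G3] is also a machine computation. I know of no other proof.

**What is new.** We prove (II) at full strength, using no result or data from [G1, G2, G3].

**Theorem 1.** *A realizable configuration with $\mu\le18$ carries exactly one family, which is real, unless it appears in the table below. The thirteen configurations in the table are realizable, and each carries exactly two families, which are complex conjugate.*

| No. | Singularities $S$ | Generators of the kernel $K$ | Obstruction |
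|---|---|---|---|
| 1–4 | $3A_6$, $\ 2A_6+D_6$, $\ 2A_6+D_5+A_1$, $\ 2A_6+2A_3$ | none | $\lambda_7$ |
| 5 | $A_{11}+A_3+A_2+2A_1$ | $(6,0,0,1,1;0)$ | $\lambda_3\det_2\det_3$ |
| 6 | $2A_7+2A_2$ | none | $\lambda_8$ |
| 7 | $D_5+A_9+A_3+A_1$ | $(2,5,0,1;0)$ | $\lambda_4$ |
| 8 | $E_7+A_7+A_3+A_1$ | $(1,4,0,1;0)$ | $\lambda_4$ |
| 9 | $D_6+A_7+A_3+2A_1$ | $(2,4,0,1,1;0)$, $(1,0,2,0,1;2)$ | $\lambda_4$ |
| 10 | $5A_3+A_1$ | $(1,1,1,1,1,1;1)$ | $\lambda_4$ |
| 11 | $A_7+3A_3+A_1$ | $(2,1,1,1,1;1)$ | $\lambda_4$ |
| 12 | $2A_7+A_3+A_1$ | $(2,2,1,1;1)$ | $\lambda_4$ |
| 13 | $A_{11}+2A_3+A_1$ | $(3,1,1,1;1)$ | $\lambda_4$ |

Kernels are written in the glue notation of [CS], with the polarization last. The last column is explained in §2.

**What is not proved.** I have no proof of (I) by hand. Those two tables still rest on the machine enumeration, and they are not used here.

**Method.** The Miranda–Morrison group of a configuration is nontrivial exactly when some quadratic character survives on it. We start from such a character and ask which configurations can carry it. Sign changes and transpositions of singular points, a reciprocity formula, and the bound $\mu\le18$ leave only the table.

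Proposition 2 below is a form of the Miranda–Morrison theorem [MM]; see also [Sh]. The idea of evaluating it on reflections of the discriminant form is due to Akyol and Degtyarev [AD].

## 2. From families to characters

### Configurations

We reverse the sign of the intersection form. The K3 lattice $L$ then has signature $(19,3)$, roots have square 2, and $h^2=-4$. Put $Q(x)=x^2/2$, and write $n^\circ$ for the odd part of $n$.

Let $S$ be a root lattice of rank $\mu$. A *configuration* is an even finite-index overlattice $M\supset S\oplus\mathbb Zh$ such that all roots orthogonal to $h$ lie in $S$, and no $x\in M$ has $x^2=0$ and $x\cdot h=2$. It is given by its isotropic kernel $K\subset\operatorname{discr}(S\oplus\mathbb Zh)$. Its discriminant form is $\mathcal D=K^\perp/K$, with quadratic form $q$ and bilinear form $b$. Let $\ell_p$ be the minimal number of generators of the $p$-part $\mathcal D_p$. Let $G$ be the group of isometries of $M$ fixing $h$.

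The *length* of a discriminant class of an irreducible root lattice is its minimal norm:

* the class $i$ of $A_{n-1}$ has length $i(n-i)/n$;
* the nonzero classes of $D_n$ have lengths $1,\ n/4,\ n/4$;
* the nonzero classes of $E_6$ and $E_7$ have lengths $4/3$ and $3/2$.

We put $D_3=A_3$. We treat $h$ as one more component, with the lengths of $D_7$, which has the same discriminant form. The length $|x|$ of a class is the sum over all components, so $q(x)\equiv|x|\pmod 2$. The two conditions on $M$ say exactly that
$$|x|\ge4\quad\text{for all nonzero }x\in K. \tag{1}$$

Call $M$ *realizable* if it embeds primitively in $L$. Its complement $T$ then has rank $r=21-\mu$ and determinant $|\mathcal D|=4\det S/|K|^2$. Call $\mathcal D_2$ *even* if $q$ is integral on its elements of order 2. Nikulin's criterion [N, Theorem 1.12.2] reads as follows.

**(N)** *For $\mu\le19$, $M$ is realizable if and only if, for each $p$, we have $\ell_p\le r$ and the following holds when $\ell_p=r$. Let $B$ be the Gram matrix of a basis of $\mathcal D_p$. If $p$ is odd, then $|\mathcal D|\det(-B)$ is a square modulo $p$. If $p=2$ and $\mathcal D_2$ is even, then the* Gram number *$(\det B)^\circ$ is congruent to $\pm(\det S)^\circ$ modulo 8.*

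Write $T_p=T\otimes\mathbb Z_p$. A vector $\tilde z\in T_p^*$ is *glued* to $z\in\mathcal D_p$ if they correspond under the anti-isometry of discriminant forms. Then $\tilde z^2\equiv-q(z)\pmod 2$. Orthogonal splittings of $\mathcal D_p$ lift to $T_p$.

Let $O^+(L)$ be the group of isometries preserving the orientation of negative definite 3-spaces. By [DI, Theorem 2.3.1], the families with configuration $M$ correspond to the primitive embeddings $\iota\colon M\to L$ modulo $O^+(L)$ and $G$. Conjugation is $\iota\mapsto-\iota$.

### Counting families

From now on $r\ge3$. Let $\theta=(\det,\operatorname{spin})$, normalized so that the reflection $s_x$ has $\theta(s_x)=(-1,Q(x))$. On a space $W$ of dimension $k$ we have $\theta(-1_W)=((-1)^k,2^k\det W)$. Put
$$\Gamma_p=\{\pm1\}\times\mathbb Z_p^\times/\mathbb Z_p^{\times2},\qquad \Gamma=\prod_p\Gamma_p,$$
and let $\rho\in\Gamma$ have all components $(-1,1)$. We use two classical facts.

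* $O(L_p)$ is transitive on the primitive embeddings $M_p\to L_p$, and $\theta(O(L_p))=\Gamma_p$. See [K, §4] and [MM, Ch. VII].
* For an indefinite rational quadratic space of dimension at least 3, $\theta$ is surjective over $\mathbb Q$ and over each $\mathbb Q_p$. Its rational kernel is dense in its kernel over the finite adeles (strong approximation). See [O, 91:6, 101:8, 104:4].

Fix an embedding $\iota_0$. Let $H\subset\prod_pO(L_p)$ consist of the tuples whose members all restrict to one and the same element of $G$.

**Proposition 2.** *The families with configuration $M$ correspond bijectively to $\Gamma/\langle\rho\rangle\theta(H)$. Conjugation is multiplication by the element with all components $(1,-1)$.*

*Proof.* Write $\iota=\gamma\iota_0$ with $\gamma\in\prod O(L_p)$, and assign to $\iota$ the class of $\theta(\gamma)$. An isometry of $L$ has spinor norm $\pm1$, the sign being $+$ exactly on $O^+(L)$. Hence $\theta(O^+(L))=\langle\rho\rangle$, and the class depends only on the family. Also $\theta(-1_L)=(1,-1)$.

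Suppose $\iota$ and $\iota'$ have the same class. After changing them within their families, $\iota'=\gamma\iota$ with $\theta(\gamma)=1$. By Witt's theorem, $\iota'=\phi\iota$ for a rational isometry $\phi$. Composing with an isometry of $\iota(M)^\perp\otimes\mathbb Q$, we arrange $\theta(\phi)=1$. Now approximate $\phi^{-1}\gamma$ by a rational isometry $\tau$ of this complement with $\theta(\tau)=1$. Then $\phi\tau\in O^+(L)$ takes $\iota$ to $\iota'$.

Conversely, given $\gamma$, choose an adelic isometry $\tau$ of $T$ with $\theta(\tau)=\theta(\gamma)$. Strong approximation for $L$ gives $\gamma\tau=\gamma'\phi$, with $\phi$ rational, $\gamma'\in\prod O(L_p)$ and $\theta(\gamma')=1$. Then $\phi\iota_0=\gamma'^{-1}\gamma\iota_0$ is a primitive embedding with class $\theta(\gamma)$. ∎

An *obstruction* is a nontrivial character $\chi=\prod\chi_p$ of this finite quotient. The notion does not depend on $\iota_0$. Put
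$$\delta_p=\chi_p(-1,1),\qquad \psi_p(u)=\chi_p(1,u),\qquad P=\{p\text{ odd}:\chi_p\ne1\}.$$
Explicitly, a nontrivial $\chi$ is an obstruction if and only if:

1. $\prod\delta_p=1$;
2. each $\chi_p\circ\theta$ is trivial on the group $O^\sharp(T_p)$ of isometries acting trivially on the discriminant;
3. $\prod\chi_p(\theta_p(g))=1$ for generators $g$ of $G$, where $\theta_p(g)$ is the value of $\theta$ on any extension of $g$ to $L_p$.

For the Weyl group of $S$, condition 3 follows from condition 1.

In the table, $\lambda_3$ and $\lambda_7$ are the Legendre symbols of the spinor norm at 3 and 7. The characters $\lambda_4$ and $\lambda_8$ of $\mathbb Z_2^\times$ have kernels $\{1,5\}$ and $\{1,3\}$ modulo 8. All four take the value $-1$ at $-1$. So Theorem 1 follows from this statement:

> *The pairs consisting of a realizable configuration with $\mu\le18$ and an obstruction are exactly those in the table.*

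In §§3–7, $M$ is realizable and $\chi$ is an obstruction. The converse is proved in §8.

## 3. Relations satisfied by an obstruction

For a component $R$ of $S$, put $n_R=n$ if $R=A_{n-1}$, and $n_R=1,6,2,1$ if $R=D_n,E_6,E_7,E_8$. For odd $p$, call $R$ a *$p$-component* if $p\mid n_R$. The $p$-part of its discriminant is then generated by an element with $q=-1/n_R$. Put
$$d_p=\det T\Big/\prod_{p\mid n_R}n_R.$$
The letter $X$ stands for either $A_5$ or $E_6$.

**Lemma 3.** *Let $x,y\in T_p$.*

*(a) If $Q(x)$ is a unit, then $\chi_p(-1,Q(x))=1$.*

*(b) If $N=1+x\cdot y+Q(x)Q(y)$ is a unit, then $\psi_p(N)=1$.*

*(c) If $p\in P$, then $\ell_p\ge r-1\ge2$. If $\chi_2\ne1$, then $\ell_2=r$.*

*(d) Let $p$ be odd and $K_p=0$. If $\ell_p=r$, then $d_p$ is a square modulo $p$. If $\ell_p=r-1$, then $\chi_p(-1,2d_p)=1$.*

*Proof.* (a) Use $s_x$.

(b) By continuity we may assume $Q(x)\ne0$. The vector $x'=x+Q(x)y$ has $Q(x')=Q(x)N$, and
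$$s_xs_{x'}(z)=z-N^{-1}\big[(Q(y)\,z\cdot x-(1+x\cdot y)\,z\cdot y)\,x+(z\cdot x')\,y\big].$$
So $s_xs_{x'}$ preserves $L_p$, fixes $M$, and has $\theta=(1,N)$.

(c) On an even unimodular $\mathbb Z_p$-lattice of rank 2, $Q$ represents all units. For $p=2$, the unimodular part of $T_2$ has even rank. Now apply (a).

(d) $T_p$ is the sum of $\bigoplus_{p\mid n_R}\langle n_R\rangle$ and a unimodular lattice of determinant $d_p$. ∎

**Lemma 4.** *Let $p\mid n$, and let $z\in\mathcal D_p$ satisfy $nz=0$ and $q(z)=2u/n$ with $u$ a unit. Let $\tilde z$ be glued to $z$, and put $t=n\tilde z$. Then $s_t\in O(T_p)$ induces the map*
$$s_z\colon x\mapsto x-u^{-1}n\,b(x,z)\,z,$$
*and $Q(t)\equiv-nu\pmod{n^2}$.*

*Proof.* The congruence is immediate. It shows that $t/Q(t)$ is a unit multiple of $\tilde z$. Hence $s_t$ preserves $T_p^*$ and acts as stated. ∎

Thus, if $g\in G$ acts on $\mathcal D_p$ as $s_z$, then $\theta_p(g)=\theta(g|_M)\cdot(-1,Q(t))$.

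**Lemma 5.** *(a) Let $R$ be $E_6$, or $A_{n-1}$ with $4\nmid n$, and write $n=n_R$. If the odd part of $K$ has zero $R$-coordinate, then*
$$\prod_{p\nmid n^\circ}\psi_p(n^\circ)\prod_{p\mid n^\circ}\chi_p(-1,2n/n^\circ)=1. \tag{F}$$

*(b) Suppose instead that $\det R$ is odd and that $S$ contains two copies of $R$ whose coordinates agree on $K$. Then*
$$\prod_{p\nmid n^\circ}\psi_p(n^\circ)\prod_{p\mid n^\circ}\chi_p(-1,n/n^\circ)=1. \tag{S}$$

*(c) Let $z\in K^\perp$ have order 2 and length 1, and let $t/2$ be glued to $z$. Then*
$$\psi_2(t^2/4)\prod_{p\text{ odd}}\chi_p(-1,2)=1. \tag{L}$$

*Proof.* (a) The map $-1_R$ lies in $G$ and has $\theta=(\pm1,n^\circ)$. The sign is irrelevant because $\chi(\rho)=1$. It acts trivially on $\mathcal D_p$ unless $p\mid n^\circ$. In that case it acts as a reflection with $q(z)=-1/n$, so $Q(t)$ is $2n$ up to squares.

(b) The transposition has $\theta=(1,n^\circ)$. For $p\mid n^\circ$ it acts as a reflection with $q(z)=-2/n$.

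(c) We have $z=x/2$, where either $x\in S$ and $x^2=4$, or $x=h$. The reflection $s_x$ preserves $M$ and acts on $\mathcal D$ as $s_z$. Use $s_x\in G$ in the first case, and $-1_L\circ s_h$ in the second. Both have $\theta=(-1,2)$. ∎

The *flip* of a component $D_n$ ($n$ odd), or of $h$, is the reflection $s_x$ that negates its discriminant coordinate. As in the last proof, we compose the flip of $h$ with $-1_L$. Every flip therefore counts with $\theta=(-1,2)$.

## 4. The prime 2

Let $\mathcal A$ be the 2-part of $\operatorname{discr}(S\oplus\mathbb Zh)$. In this section $K$ means its 2-part. Write
$$\mathcal A=\mathcal B\oplus\mathcal C\oplus\mathcal E.$$
Here $\mathcal B\cong(\mathbb Z/4)^m$ comes from $h$, the $D_n$ with $n$ odd, and $A_{11}$. The group $\mathcal C$ comes from the components $A_7$ and $A_{15}$. The remaining part $\mathcal E$ is killed by 2.

Call the components contributing to $\mathcal B\oplus\mathcal C$ *deep*. A deep component $R$ has a generator $\alpha_R$ of order $o_R\in\{4,8,16\}$ and a unique element $v_R$ of order 2. For $R\subset S$,
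$$\operatorname{rk}R\ge4|v_R|-1\ge3|v_R|, \tag{2}$$
and the first inequality is an equality exactly in type $A$.

Let $V$ be the span of the $v_R$, and put $C=K\cap V$. Let $\bar C\subset\mathbb F_2^m$ be the projection of $C$ to $\mathcal B[2]$. Its words have even weight, by isotropy. By (1) and (2):

> (3) If $C\ne0$, the deep components of $S$ have total rank at least 9.

This applies in particular if $v_h\notin K^\perp$, since $K$ then contains an element of order 4.

Let $w\in\mathcal E$ be the characteristic element, so that $q(x)\equiv b(x,w)\pmod 1$ on $\mathcal A[2]$. If $\mathcal D_2$ is even, then $w\perp K^\perp\cap\mathcal A[2]$. Hence:

> (4) If $\mathcal D_2$ is even, then $K$ meets $w+2\mathcal A$.

If $K\cap\mathcal C\ne0$, then $K$ contains $x=v_{A_{15}}$ or $x=v_{A_7}+v_{A_7'}$. In $x^\perp/x$, the group $\mathcal C$ is replaced by one or two orthogonal copies of $\mathbb Z/4$, generated by $2\alpha$ or by $\alpha\pm\alpha'$ respectively. So in this case $4\mathcal D_2=0$.

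Let $e,f,j$ be the numbers of cyclic factors of $\mathcal D_2$ of order $2$, $4$, and at least $8$.

**Lemma 6.** *Suppose $K\cap\mathcal C=0$.*

*(a) $2K\subset C$ and $C^\perp=K^\perp+\mathcal A[2]$.*

*(b) The factors of $\mathcal D_2$ of order at least 8 are those of $\mathcal C$.*

*(c) $f=m-\dim C-\dim(\bar C\cap\bar C^\perp)$. So $m-f$ is even, and is zero only if $C=0$.*

*(d) The Jordan component of $T_2$ of scale 4 is of even type (or zero) if and only if $(1,\dots,1)\in\bar C$.*

*Proof.* Twice an element of $K\cap2\mathcal A$ lies in $K\cap\mathcal C=0$. Hence $K\cap2\mathcal A=C$, and taking orthogonal complements gives (a).

Since $C\cap\mathcal C=0$, the group $C^\perp$ projects onto $\mathcal C$. So $4\mathcal D_2\cong4K^\perp=4\mathcal C$, which is (b).

We have $\mathcal D_2[4]=(K^\perp\cap\mathcal A[4])/K$. On this group, $4b\bmod 2$ is the dot product of the $\mathcal B$-coordinates modulo 2. By (a), these coordinate vectors fill $\bar C^\perp$. The rank of this form is $f$, and it is alternating exactly when the Jordan component is of even type. Finally, the dot product on $\bar C\cong C$ is alternating, so $m-f$ is even. ∎

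**Lemma 7.** *Suppose $\psi_2\ne1$, so that $r=e+f+j$.*

*(a) The Jordan component of $T_2$ of scale 2 is diagonal, and $e\le2$.*

*(b) If $\psi_2=\lambda_4$ and $e>0$, then all odd values of $Q$ on $T_2$ are congruent to $\delta_2$ modulo 4, and the component of scale 4 is of even type.*

*(c) If $\psi_2\ne\lambda_4$, then $r=3$ and $K\cap\mathcal C=0$. Either $S\supset2A_7$ and $T_2$ has scales $(4,8,8)$, or $S\supset A_{15}$ and $T_2$ has scales $(2,4,16)$.*

*(d) $S$ contains $A_{15}$ or at least two deep components.*

*Proof.* (a) A nonzero component of scale 2 and even type contains $x,y$ with $x\cdot y=2$ and $Q(x),Q(y)$ even. Lemma 3(b), applied to $x,\pm y$, would give $\psi_2(3)=\psi_2(7)=1$. So the component is $\langle2u_1,\dots,2u_e\rangle$.

By Lemma 3(a), $\psi_2$ is constant on the odd values of $Q$. If $e\ge2$, the values $u_1$ and $u_1+4u_2$ force $\psi_2=\lambda_4$. If $e\ge3$, we would get $u_1\equiv u_2\equiv u_3\equiv u_1+u_2+u_3\pmod4$, which is impossible.

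(b) The first claim is Lemma 3(a). An odd component of scale 4 would give values $u_1$ and $u_1+2$ modulo 4.

(c) Here $\psi_2(5)=-1$, so $e\le1$. If $f\ge2$, the component of scale 4 contains $x,y$ with $x\cdot y+Q(x)Q(y)\equiv4\pmod8$, contrary to Lemma 3(b). So $f\le1$ and $j\ge1$, whence $K\cap\mathcal C=0$.

By Lemma 6, a component $A_7$ gives an element of $\mathcal D_2$ of order 8 with $8q$ odd, hence a summand $\langle8u\rangle$ of $T_2$. The values $u_1$ and $u_1+4u$ then exclude $e=1$. Only the two stated cases remain.

(d) Otherwise $m+j\le2$, so $e>0$, and $\psi_2=\lambda_4$ by (c). By (b) and Lemma 6, $m=2$ and $f=j=0$. Then $r=e\le2$, a contradiction. ∎

**Lemma 8.** *Suppose $C=0$, $e=0$ and $\ell_2=r$. Then $r$ is the number of deep components, including $h$. The group $K\subset V\oplus\mathcal E$ projects isomorphically onto a subgroup $\bar K=\bar K^\perp$ of $\mathcal E$, and it contains a unique element $\hat w=w+\sum w_Rv_R$ with $w_R\in\{0,1\}$.*

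*The lattice $T_2$ has an orthogonal basis $t_R$, with $t_R/2$ glued to $v_R$ and $t_R^2=o_Ru_R$. The units $u_R$ satisfy:*

* *$u_R\equiv2w_R-n\pmod4$ for $R=D_n$, and for $R=h$ with $n=7$;*
* *$u_R\equiv1+4w_R\pmod8$ for $R=A_7$;*
* *$u_R\equiv1\pmod8$ for $R=A_{15}$.*

*Proof.* Lemma 6 gives $2K=0$ and $|K|^2=|\mathcal E|$. Since $b$ vanishes on $V$, we get $\bar K=\bar K^\perp$, and this group contains $w$.

By Lemma 6(a), choose $y_R\in K^\perp\cap(\alpha_R+\mathcal A[2])$. The products of distinct $y_R$ lie in $\frac12\mathbb Z$, so adding suitable elements $v_{R'}$ makes them orthogonal. The relation $b(y_R,\hat w)=0$ gives $q(y_R)\equiv q(\alpha_R)+w_R/2\pmod1$. Take $t_R=o_R\tilde y_R$. ∎

Call $t=2^ku$ an *antisquare* if $k$ is odd and $u\equiv\pm3\pmod8$. Put $\omega(t)=u+4$ for antisquares, and $\omega(t)=u$ otherwise. The *oddity* $\sum\omega(t_i)\bmod8$ is an invariant of the form $\langle t_1,t_2,\dots\rangle$ over $\mathbb Q_2$ [CS, Ch. 15, §5].

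**Lemma 9.** *If $T_2=\langle t_1,\dots,t_r\rangle$, then*
$$\sum_i(\omega(t_i)-1)\equiv4+\sum_{R\subset S}(\omega(n_R)-1)\pmod8. \tag{5}$$
*Suppose moreover that the lists $(t_i^\circ)$ and $(n_R^\circ)$ have equally many members congruent to 3 modulo 4. Then the number of antisquares among the $t_i$, plus the number of components $A_5$, $E_6$, $A_9$ of $S$, is odd.*

*Proof.* There are finite-index inclusions $A_{n-1}\oplus\langle n\rangle\subset\mathbb Z^n$, $D_n\subset\mathbb Z^n$, $E_7\oplus\langle2\rangle\subset E_8$ and $E_6\oplus\langle6\rangle\subset E_7$. They show that $R$ has oddity $\operatorname{rk}R+1-\omega(n_R)$. The oddities of $L$ and $\mathbb Zh$ are $0$ and $-1$. Since $r+\mu=21$, formula (5) follows.

If exactly $k$ of the odd numbers $u_i$ are congruent to 3 modulo 4, then $\sum(u_i-1)\equiv\prod u_i-1+4\binom k2\pmod8$. Also $\prod t_i^\circ\equiv\prod n_R^\circ\pmod8$. So only the antisquares remain in (5). ∎

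## 5. Odd kernels and the primes 5 and 7

Note that $\psi_2=1$ implies $P\ne\emptyset$. Lemma 3(a),(c) also gives:

> (6) If $\psi_2=1$ and $\delta_2=-1$, then $\ell_2=r$ and $\mathcal D_2$ is even.

### 5.1. The kernel is a 2-group

Suppose $K_p\ne0$ for an odd prime $p$. Give $A_{pk-1}$ the *weight* $k$, and for $p=3$ give $E_6$ the weight 2. In a component of weight $k$, a class of order $p$ has length $k\,i(p-i)/p$ with $0<i<p$.

**Case $p\ge7$.** Isotropy and (1) force $p=7$ and $S=3A_6$. Then every $\ell_p$ is at most 1, contrary to Lemma 3(c).

**Case $p=5$.** The support of a nonzero element has weight 4, hence rank at least 16. So $\psi_2=1$ by Lemma 7(d), and $P=\{5\}$. Since $\ell_5\ge2$, the support is $4A_4$, and $K_5$ is generated by $(1,1,2,2)$ up to order and signs. Now (S) gives $\chi_5(-1,1)=1$. By (3), relation (L) applies to $v_h$ and gives $\chi_5(-1,2)=1$. So $\chi_5=1$, a contradiction.

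**Case $p=3$.** A nonzero element has weight at least 6. Its support therefore has rank at least 12, with equality only for $6A_2$.

If $\psi_2\ne1$, Lemma 7 gives $\psi_2=\lambda_4$ and $S=6A_2+2A_3$ or $A_{11}+2A_2+A_3$. In the first case $\ell_3=4>r$. In the second, $\ell_3=1$, so $\chi=\lambda_4$, which violates (S).

So $\psi_2=1$, and the rank bound gives $P=\{3\}$ and $\ell_3\ge2$. We reach a contradiction by showing $\chi_3(-1,2)=\chi_3(-1,1)=1$.

The first equality follows from (L) if $v_h\in K^\perp$. Otherwise, by (3), the support contains $A_{11}$. Then $\ell_3\ge2$ forces $S\supset A_{11}+3A_2$, with one $A_2$ outside the support of $K_3$, and (F) applies.

The second equality follows from (S) if two copies of $A_2$ have proportional coordinates on $K_3$. Suppose that $\delta_3=-1$. Then there is no such pair, and (6) applies.

If $\dim K_3\ge2$, averaging the weights shows that the total weight is at least 8. It is not 9, since $S=9A_2$ has $\ell_2=1$. So it is 8, $\dim K_3=2$, and the 3-components fall into four proportionality classes of weight 2. As $\mu\le18$, one class is $2A_2$, a contradiction.

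If $\dim K_3=1$, the support contains at most one $A_2$. The supports $X+A_{11}$, $A_2+A_{14}$, $A_{17}$ contribute nothing to $\mathcal D_3$, and leave no room for $\ell_3\ge2$. The supports $3X$, $A_2+X+A_8$, $2A_8$ contribute a cyclic group. So $S$ has one further $A_2$, and $r=3$.

Now (6) and (4) leave only $S=3A_5+A_2+A_1$ with $K_2=\langle w+v_h\rangle$. Here $\mathcal D_2$ has Gram matrix $\left(\begin{smallmatrix}3&3/2\\3/2&3\end{smallmatrix}\right)\oplus(9/4)$. Its Gram number is $243\not\equiv\pm81\pmod8$, contrary to (N).

From now on $K$ is a 2-group. So (F), (S) and Lemma 3(d) apply without restriction on $K$, and $P\subset\{3,5,7\}$. Comparing (F) with (S) gives:

> (7) If $S\supset2A_2$ or $2E_6$, then $\psi_3=1$.

### 5.2. The case $7\in P$

Here $r=3$ and $S=2A_6+S'$ with $\operatorname{rk}S'=6$. So $5\notin P$, and (F) for $A_6$ reads $\delta_7\psi_2(7)=1$.

If $\psi_2\ne1$, Lemma 7 gives $S'=2A_3$ and $\psi_2=\lambda_4$, so $\delta_7=-1$. This contradicts Lemma 3(d). Hence $\psi_2=1$ and $\delta_7=1$.

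If $3\in P$, then $S'\supset2A_2$. By (7), $\delta_3=-1$, and Lemma 3(d) forces $S'=3A_2$. Then $\chi_2=1$, contrary to $\prod\delta_p=1$.

Thus $\chi=\lambda_7$. Relation (F) excludes $A_2,A_4,A_5,E_6$. So $S'$ is $A_6$ or a sum of components $A_1$ and $D_n$. By (1), $K=0$ unless $S'=6A_1$, and in that case $\ell_2\ge5$. The bound $\ell_2\le3$ now leaves **Nos. 1–4**.

### 5.3. The case $5\in P$, $7\notin P$ is impossible

Suppose $S=2A_9$ or $A_4+A_{14}$. Then $\psi_2=1$ and $P=\{5\}$, and (L) gives $\chi_5(-1,2)=1$. Also $\delta_5=1$, by (F) in the first case and because $\chi_2=1$ in the second. So $\chi_5=1$, a contradiction.

Otherwise $S$ contains $2A_4$ or $A_4+A_9$. Comparing (F) for $A_4$ with (S), or with (F) for $A_9$, gives $\psi_5=1$. Hence $\delta_5=-1$ and $\ell_5=r\ge3$. The other components then have total rank at most 6. So $\psi_2(5)=1$ by Lemma 7(c), and $\psi_3=1$ by Lemma 3(c) and (7). Now (F) for $A_4$ gives $\delta_5=1$, a contradiction.

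## 6. The prime 3

From now on $P\subset\{3\}$. Put $\delta=\delta_2=\delta_3$ and $\sigma=\psi_3(2)$. The next lemma is also used in §7, where $\delta=\sigma=1$.

**Lemma 10.** *Suppose $\psi_2=\lambda_4$ and $K\cap\mathcal C=0$.*

*(a) If $C=0$, then Lemma 8 applies, and $u_R\equiv\delta\sigma\pmod4$ for $R=h$ and $R=D_n$.*

*(b) Suppose moreover that $\delta\sigma=1$ and that $S$ has no $A_{11}$. If $x+z\in K$ with $x\in V$, $z\in\mathcal E$ and $|z|=1$, then $|x|\ge5$.*

*(c) Suppose $C=\{0,c\}$. Let the support of $c$ contain $m_c$ components of order 4 and $j_c$ copies of $A_7$. Then*
$$(\det S)^\circ\equiv\delta^e(\delta\sigma)^{m-m_c}(-1)^{m_c/2-1+j_c}\pmod4.$$

*Proof.* (a) Lemmas 6(d) and 7(b) give $e=0$. Apply (L) to $v_R$.

(b) Let $t$ be the sum of the $t_R$ over the support of $x$. Then $t/2$ is glued to $z$, and $t^2/4\equiv|x|\pmod4$. So $|x|\equiv1\pmod4$ by (L), while $|x|\ge3$ by (1).

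(c) Number the components of order 4 in the support $1,\dots,m_c$. Consider these elements of $C^\perp$:

* $\alpha_i+\alpha_{i+1}$ for $2\le i<m_c$;
* $\alpha_R+\alpha_1$ for $R=A_7,A_{15}$ in the support;
* $\alpha_R$ for deep $R$ outside the support.

Correct them by elements of $\mathcal A[2]$ so that they lie in $K^\perp$. Form their Gram matrix for $-q$, and multiply each row by the order of its element. Treat the first group as one block, and every other element as a block of its own. All entries outside the blocks are even. So, modulo 4, the determinant is the product of the block determinants.

The first block is even and unimodular of rank $m_c-2$, so it contributes $(-1)^{m_c/2-1}$. An $A_7$ contributes $-1$ inside the support and $1$ outside it. An $A_{15}$ contributes $1$. A component of order 4 outside the support is not $A_{11}$, since the support has rank at least 9. It contributes $\delta\sigma$, by (L).

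By Lemma 6, the complement of these elements corresponds to a Jordan component of scale 2. This contributes $\delta^e$, by Lemma 7(b). ∎

For the rest of this section $P=\{3\}$, so $(\delta,\sigma)\ne(1,1)$ and $S$ has at least two 3-components. Relation (F) becomes:

| Component | $A_2$ | $X$ | $A_8$ | $A_{14}$ |
|---|---|---|---|---|
| Relation | $\delta\sigma\psi_2(3)=1$ | $\delta\psi_2(3)=1$ | $\delta\sigma=1$ | $\delta\sigma\psi_2(15)=1$ |

Lemma 3(d) gives:

> (8) Either $\ell_3=r$ and $\lambda_3(d_3)=1$, or $\ell_3=r-1$, $\sigma=-1$ and $\delta=-\lambda_3(d_3)$.

### 6.1. The case $\psi_2=1$

Some 3-component differs from $A_{11}$, so $\sigma=1$ would imply $\delta=1$. Hence $\sigma=-1$.

Suppose $\delta=1$. Then each 3-component is $X$ or $A_{11}$. Relation (L) cannot hold, so $v_h\notin K^\perp$. By (3), $S=A_{11}+A_5+2A_1$ or $A_{11}+E_6+A_1$. In both cases $d_3$ is a square, contrary to (8).

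So $\delta=-1$ and $\chi=\lambda_3\det_2\det_3$, and (6) applies. There is no $X$, no $A_4$, and at most one $A_2$. The inclusions $S\supset2A_8$ and $S\supset A_2+A_{14}$ are incompatible with (6). Hence $\ell_3=2$, $r=3$, and two cases remain.

**$S=A_2+A_8+S'$ with $\operatorname{rk}S'=8$.** By (3), $2K=0$. The nonzero elements of a subgroup of order 4 would have total length at least 12. But each component of $S'$ contributes at most its rank to this total, and $h$ contributes at most 2. So $|K|\le2$.

If $K=0$, then (6) gives $S'=D_8$ or $D_5+A_3$. The Gram numbers are $-7$ and $105$. Neither is $\pm27$ modulo 8, contrary to (N).

If $|K|=2$, then $\ell_2(S')\le4$. A class of order 2 in a component $R$ has length at most $(\operatorname{rk}R+\ell_2(R))/4$, with equality only in type $A$. So (1) forces $S'=2A_3+2A_1$, with $K$ supported on all four components and on $h$. By Lemma 4, the transposition of the two $A_3$ has determinant 1 at the prime 2. At the prime 3 it has $\theta_3=(-1,1)$. So $\chi$ is nontrivial on it, a contradiction.

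**$S=A_2+A_{11}+S'$ with $\operatorname{rk}S'=5$.** By (8), $S'=D_5$ or $A_3+2A_1$.

For $S'=D_5$, condition (6) allows $K=0$ and $K=\langle v_{A_{11}}+v_h\rangle$. The Gram numbers $315$ and $-5$ violate (N).

For $S'=A_3+2A_1$, by (4) and (1), $K$ contains $w+v_{A_{11}}$ or $w+v_{A_{11}}+v_{A_3}+v_h$. In either case (1) forces $C=0$, so this element generates $K$. In the second case, let $a$ be the class of one $A_1$. The basis $\alpha_R+a$ has Gram number
$$\det\begin{pmatrix}11&2&2\\2&5&2\\2&2&9\end{pmatrix}=411\equiv3\pmod8,$$
which violates (N). The first case is **No. 5**.

### 6.2. The case $\psi_2\ne1$ is impossible

By (7) and (8), $S$ contains neither $2A_7$ nor $A_{15}$. So $\psi_2=\lambda_4$, $K\cap\mathcal C=0$, and $S$ has at least two deep components.

**$(\delta,\sigma)=(1,-1)$.** The 3-components must be $A_2+A_{11}$, and the rest of $S$ is $D_5$ or $A_3+2A_1$. Then $d_3$ is a square, contrary to (8).

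**$(\delta,\sigma)=(-1,-1)$.** There is no $A_2$. The rank bound and (7) leave
$$A_5+E_6+2A_3+A_1,\qquad 2A_5+D_5+A_3,\qquad 2A_5+2A_3+2A_1.$$
Here $m=r=3$. So $f$ is odd, $e=0$ and $C=0$. By Lemma 10(a), $w_R=1$ only for $R=D_5$. In the first case $|\hat w|=2$, which is impossible.

In the second case, let $g$ transpose the two $A_5$ and flip $D_5$. In the third, let $g$ transpose both the two $A_5$ and the two $A_1$. In either case $gy-y\in\{0,\hat w\}$ for all $y\in\mathcal A$ orthogonal to $\hat w$. So $g\in G$, and it acts trivially on $\mathcal D_2$. Thus
$$\theta_2(g)=(-1,6)(-1,2)=(1,3),\qquad \theta_3(g)=(1,3)(-1,6)=(-1,2).$$
Hence $\chi$ is nontrivial on $g$, a contradiction.

**$(\delta,\sigma)=(-1,1)$.** By (8), $\ell_3=r$ and $d_3\equiv1\pmod3$. By (F), the components with $n_R^\circ\equiv3\pmod4$ are exactly the $r$ 3-components.

If $S\supset A_7$, then $S=3A_2+A_7+D_5$ or $3A_2+A_7+A_3+2A_1$, and $d_3\equiv2\pmod 3$. If $S\supset A_{11}$, then $S=A_{11}+2A_2+A_3$. As above $C=0$, so $K=0$ and $u_h\equiv1\pmod 4$, contrary to Lemma 10(a). Hence all deep components of $S$ are of type $D$, and $m\le5$.

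If $C\ne0$, then $C=\{0,c\}$ with $m_c=4$, and $r=e+m-2$. Lemma 10(c) gives $(-1)^r=-(-1)^r$, which is absurd.

If $C=0$, then $T_2=\bigoplus\langle4u_R\rangle$ with all $u_R\equiv3\pmod4$. By Lemma 9, the number of components $X$ or $A_9$ is odd. But $S$ has $r$ 3-components and $r-1$ deep components. This forces $r=3$, with 3-components $2A_2+X$ and $n_R^\circ=1$ for all other components. Then $d_3=4^3\cdot27/54\equiv2\pmod3$, a contradiction.

## 7. Characters supported at 2

Now $P=\emptyset$, so $\chi=\psi_2$.

### 7.1. The case $\psi_2(5)=-1$

Lemmas 7(c) and 6 give $m=f=1$ and $C=0$.

**$S=2A_7+S'$ with $\operatorname{rk}S'=4$.** Relation (F) excludes $A_4$. If $S'=2A_2$, then $K=0$ and $\psi_2(3)=1$. This is **No. 6**.

Otherwise $S'$ is $D_4$, $4A_1$ or $A_2+2A_1$. By Lemma 8, $\bar K$ extends the components $A_1,D_4$ to a unimodular lattice $\mathbb Z^k$, where $k=4,4,2$ respectively. By parity, the element of $K$ over a unit vector involves $v_h$. Hence $\alpha_h+(\frac12,\dots,\frac12)\in K^\perp$, and (L) gives $\psi_2(1-k)=1$. For $k=4$ this says $\psi_2(5)=1$. For $k=2$, (F) also gives $\psi_2(3)=1$, so again $\psi_2(5)=1$.

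**$S\supset A_{15}$.** Either $S=A_{15}+A_2+A_1$ and $K=0$, or $S=A_{15}+3A_1$ and $K=\langle(8,1,1,0;2)\rangle$.

In the first case $T_2=\langle2u,4,16\rangle$, and the determinant gives $u\equiv3\pmod8$. So $Q$ takes the value $u+2\equiv5$, contrary to Lemma 3(a).

In the second case $T_2$ has a summand $\langle2u,28\rangle$ with $u\equiv3\pmod4$. It comes from the last $A_1$ and from $(0,1,0,0;1)$. Relation (L) and Lemma 3(a) give $\psi_2(7)=\psi_2(u)=\psi_2(u+14)=1$. These imply $\psi_2(5)=1$, a contradiction.

For the rest of §7, $\chi=\lambda_4$. By (F), the only possible component with $n_R^\circ\equiv3\pmod4$ is $A_{11}$.

### 7.2. The case $C=0$

By Lemmas 8 and 10(a), $u_R\equiv1\pmod4$ for all $R\ne A_{11}$. In particular $w_h=w_{A_3}=0$ and $w_{D_5}=1$. Comparing determinants shows that the second part of Lemma 9 applies. It says that
$$\#\{\text{components }A_9\}+\#\{R=A_7:w_R=1\}\quad\text{is odd}.$$

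Suppose $S\supset A_9$. Since $|\mathcal E|$ is a square and $S$ has at least two deep components, $S=D_5+A_9+A_3+A_1$ or $A_9+2A_3+3A_1$. In the second case $\bar K$ has an element of length 1, contrary to Lemma 10(b). In the first, $K=\langle\hat w\rangle$, and we get **No. 7**.

Otherwise $w_R=1$ for some $R=A_7$. Then $w\ne0$, so there is no $A_{11}$. The components $A_1,D_{2k},E_7$ form a lattice $S_0$ of rank between 2 and 8. The group $\bar K$ extends it to a unimodular lattice, which is $\mathbb Z^k$ or $E_8$.

Put $\Lambda=\sum|v_R|$, including $h$. By (2),
$$21-r=\mu\ge4(\Lambda-1)-(r-1)+2,$$
so $\Lambda\le5$. In the case of $\mathbb Z^k$, Lemma 10(b) shows that every unit vector has $V$-part $\sum v_R$. Then all $w_R$ are equal, which is false.

So $S=A_7+A_3+S_0$ with $S_0\subset E_8$ of finite index. Since $w\ne0$,
$$S_0=E_7+A_1,\quad D_6+2A_1,\quad D_4+4A_1,\quad\text{or}\quad 8A_1,$$
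with $|\bar K|=2,4,8,16$ respectively. Taking $V$-parts maps $\bar K$ to the group of elements of even length in $V$, which has order 4. By (1), this map is injective in the first three cases and has kernel of order at most 2 in the last. So only the first two cases occur. Since $\hat w=w+v_{A_7}$, they are **Nos. 8 and 9**.

### 7.3. The case $K\cap\mathcal C\ne0$ is impossible

Replace $\mathcal A$ by $x^\perp/x$, as in §4, and $K$ by $K/x$. For the new group $\mathcal C=0$ and $m\le4$, and the proof of Lemma 6 applies. The new coordinates are negated by $-1_{A_{15}}$, or by the maps $(y,y')\mapsto\pm(y',y)$ of $2A_7$. These maps have $\theta=(-1,2)$, as flips do.

If the new code $C$ is zero, the proofs of (L) and Lemma 8 give $T_2=\bigoplus\langle4u_i\rangle$ with all $u_i\equiv1\pmod4$. Lemma 9 then requires a component $A_9$, for which there is no room.

If it is nonzero, then $f\le2$, and Lemma 7 gives $e>0$ and $f=2$, of even type. So $(\det T)^\circ\equiv-1\pmod4$. This requires a component $A_{11}$, for which there is no room either.

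From now on $K\cap\mathcal C=0$.

### 7.4. The case $C=\{0,c\}$

By (2), $|c|$ is 4 or 6, and any $A_{11}$ lies in the support of $c$. Lemma 10(c) therefore says that $|c|/2$ is odd. So $|c|=6$.

Let $S$ have $s$ deep components inside the support and $s'$ outside it. By (2), $\mu=20-s+\xi$ with $\xi\ge3s'$. By Lemma 6, $r=e+s+s'-1$. Hence $\xi+e+s'=2$. It follows that
$$s'=0,\qquad \xi=2-e,\qquad |K|^2=2^{4-e}|\mathcal E|.$$
Let $S_1$ denote a lattice $\bigoplus_{i=1}^sA_{4k_i-1}$ with $\sum k_i=5$.

**$e=1$.** Then $S=S_1+A_1$ and $s=r\ge3$. The group $K$ is cyclic of order 4, since $K[2]=C$. Up to signs, its generator is $(k_1,\dots,k_s,1;1)$. The four partitions of 5 into at least three parts give **Nos. 10–13**.

**$e=2$.** Then $S=S_1$ and $K=C$. Let $M'$ be the configuration $A_{19}$ with kernel $\langle(10;2)\rangle$. Deleting suitable vertices with numbers divisible by 4 exhibits $M$ as a primitive sublattice of $M'$.

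The 2-part of $\operatorname{discr}M'$ has the orthogonal basis $(5;\pm1)$. Both elements have order 2 and $q=3/2$, and their sum is $v_h$. By (N), $M'$ is realizable, and we embed $M$ through it.

The 2-adic complement of $M'$ is $\langle2u_1,2u_2\rangle$ with $u_i\equiv1\pmod4$. Its determinant is 20, so $u_1u_2\equiv5\pmod8$. The sum $t$ of the two basis vectors has $t/2$ glued to $v_h$, and $t^2/4\equiv3\pmod4$. This contradicts (L).

**$e=0$.** Then $s=r+1\ge4$. Either one $A_3$ of $S_1$ is replaced by $D_5$, or $S=S_1+2A_1$.

In the first case $K$ is cyclic of order 4. For $S=4A_3+D_5$, normalize its generator to $\sum\alpha_R$. The consecutive differences of the five $\alpha_R$ with $R\ne D_5$ form a basis of $\mathcal D$. Its Gram number is $3^4\cdot7\cdot(\frac43+\frac17)=837\equiv5\pmod8$, contrary to (N). The other possibility, $A_7+2A_3+D_5$, contains this configuration primitively: delete the middle vertex of $A_7$.

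In the second case, let $a_1,a_2$ be the classes of the two $A_1$. Since $|K|=8$, we have $K=\langle k,k'\rangle$ with $2k=c$ and $k'=x+a_1+a_2$, $x\in V$. By isotropy, $k$ involves exactly one $a_i$. By (1), $|x|=|c+x|=3$. So we may assume $x=v_1+v_2+v_3$, for three components $A_3$ or $h$ in which $k$ has coordinate 1.

Let $g$ flip these three components and transpose the two $A_1$. Then $gk=k+k'$ and $gk'=k'$, so $g$ preserves $M$. It is a product of four maps with $\theta=(-1,2)$.

On the summand $\langle\alpha_1-\alpha_2,\alpha_2-\alpha_3\rangle$ of $\mathcal D$, the map $g$ is $-1$. For $y\in K^\perp$ orthogonal to this summand, $gy-y\in\{0,k'\}$. So $g$ is matched by $-1$ on a binary summand of $T_2$ of scale 4 and even type. The odd part of the determinant of such a summand is 3 modulo 4. Hence $\lambda_4$ is nontrivial on $g$, a contradiction.

### 7.5. The case $\dim C\ge2$ is impossible

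By (2), $\Lambda\le7$, with equality only for $S=6A_3$.

**$\Lambda\le6$.** Averaging the lengths in $C$ shows that $\dim C=2$ and $\Lambda=6$. The deep components split into three blocks of length 2, and each nonzero word is the sum of two blocks. At most one block is $A_7$.

If none is, Lemmas 6 and 7(b) give $f=2$ and $e=j=0$, so $r=2$. If one is, then $f=0$, $j=1$ and $e=2$. All $n_R$ are then powers of 2, so $T_2=\langle2u_1,2u_2,8u_3\rangle$ with all $u_i\equiv1\pmod4$. Now (5) reads $0\equiv4\pmod8$.

**$S=6A_3$.** Here $m=7$, so $f$ is odd, $e=0$, $f=3$ and $|K|=16$. A three-dimensional subcode of $C$ would have all nonzero weights equal to 4. It would be self-orthogonal, giving $f\le1$. So $\dim C=2$, the code $C$ is self-orthogonal, and $K\cong(\mathbb Z/4)^2$. Six of the seven coordinates form three pairs, and each nonzero word of $C$ is the sum of two pairs.

Choose $k_1,k_2,k_3\in K$ of order 4, with sum zero and with $k_i$ even on the $i$-th pair. Define three numbers modulo 2:

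* $\epsilon_i$ is the number of entries 2 of $k_i$ in the $i$-th pair;
* $\phi_i$ is half the seventh coordinate of $k_i$;
* $\eta_i$ is the $h$-coordinate of $k_i$.

Isotropy says $\epsilon_i+\phi_i+\eta_i=1$. Hence $\sum\epsilon_i=1$. Number the pairs so that $\epsilon_2=1$, with $h$ outside the second pair if possible. After reordering within pairs, changing signs and changing generators,
$$k_1=(0,\nu\mid1,1\mid1,1\mid\kappa'),\qquad k_3=(1,1\mid1,-1\mid0,\nu\mid\kappa),$$
with $\nu,\kappa,\kappa'\in\{0,2\}$. The two entries $\nu$ agree because $k_1\perp k_3$.

Suppose $h$ is outside the second pair. Let $g$ flip coordinates 1 and 2 and transpose coordinates 3 and 4. Then $gk_1=k_1$, $gk_3=-k_3$, and $g$ counts with $\theta=(-1,1)$. Put $z=(1,-1\mid0,0\mid0,\nu\mid\kappa)\in K^\perp$, so that $q(z)=1/2$. For $x\in K^\perp$, the relation $x\perp k_3$ gives
$$4b(x,z)\equiv2x_2+x_3-x_4\pmod 4,\qquad gx=s_z(x)-(x_3-x_4)k_3.$$
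By Lemma 4, the spinor norm in $\theta_2(g)$ is 3 modulo 4, a contradiction.

Suppose $h$ is in the second pair, say in position 4. By our choice $\nu=0$, and then $\kappa=\kappa'=0$ by isotropy. Let $g$ exchange the first and third pairs and flip $h$. It exchanges $k_1$ and $k_3$, and counts with $\theta=(-1,2)$. The group $\mathcal D$ has the orthogonal basis
$$(1,0\mid-1,0\mid1,0\mid0),\qquad y=(1,0\mid0,1\mid-1,0\mid0),\qquad \alpha_7.$$
The map $g$ negates $y$ and fixes the other two elements. Since $q(y)=13/4$, Lemma 4 gives $\theta_2(g)=(1,-13)$. Again $\lambda_4$ is nontrivial on $g$.

This proves that every pair $(M,\chi)$ appears in the table.

## 8. The thirteen configurations

### Existence

The listed kernels are isotropic and satisfy (1). We check (N).

At odd primes, $\ell_p=r$ occurs only for $3A_6$, where $d_7=4$ is a square. For $3A_6$ we have $\ell_2=1$. For Nos. 2 and 3, $\ell_2=3$ and $\mathcal D_2$ is not even.

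For Nos. 4–9, the construction in Lemma 8 gives an orthogonal basis of $\mathcal D_2$ with the following values of $q$. In each case their product has odd part congruent to $-(\det S)^\circ$ modulo 8.

| No. | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|
| $q$ | $\frac34,\frac34,\frac74$ | $\frac{11}4,\frac34,\frac74$ | $\frac78,\frac78,\frac74$ | $\frac74,\frac34,\frac74$ | $\frac{11}8,\frac34,\frac74$ | $\frac{11}8,\frac74,\frac{11}4$ |

For Nos. 10–13, Lemma 6 and the order of $\mathcal D_2$ give $e=1$ and $\ell_2=r$. The element $w+v_h\in K^\perp$ has order 2 and $q=3/2$, so $\mathcal D_2$ is not even. Thus all thirteen configurations are realizable.

For Nos. 10–13 we also obtain $T_2=\langle2u\rangle\oplus T'$, where $u\equiv1\pmod4$ and, by Lemma 6(d), $Q(T')\subset4\mathbb Z_2$.

It remains to check conditions 1–3 of §2. Condition 1 is clear.

### Condition 2

Let $\gamma\in O^\sharp(T_p)$.

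Suppose $T_p=\mathbb Z_px\oplus T'$ with $Q(x)$ a unit. The two vectors $(\gamma x\pm x)/2$ lie in $T_p$, and their values of $Q$ add up to $Q(x)$. So one of these values is a unit, and the corresponding reflection takes $\gamma x$ to $\mp x$. Hence $O^\sharp(T_p)$ is generated by $O^\sharp(T')$ and the reflections in vectors with unit $Q$.

The listed characters are trivial on those reflections. Indeed, the unit values of $Q$ are squares modulo 7 for Nos. 2–4, are 2 modulo 3 for No. 5, and are 1 modulo 4 for Nos. 10–13.

We may therefore assume $T_p\subset pT_p^*$ for odd $p$, and $T_2\subset4T_2^*$. Then $(1+\gamma)/2$ is invertible and congruent to 1 modulo $p$. So $\det\gamma=1$, and Zassenhaus's formula [Z] gives
$$\operatorname{spin}\gamma=\det\frac{1+\gamma}2=\det(1-Y)^{-1},\qquad Y=(\gamma-1)(\gamma+1)^{-1}.$$
For odd $p$ this is a square. For $p=2$, the map $Y$ is skew-adjoint and $2YT_2^*\subset T_2$. So $Y\equiv0\pmod2$ and $\operatorname{tr}Y=0$, whence $\det(1-Y)\equiv1\pmod4$.

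For No. 6, $T_2=\langle8,8,4\rangle$, with orthogonal basis $x_i$. Then
$$\det(1-Y)=1+\sum_{i<k}a_{ik}^2Q(x_i)Q(x_k)\equiv1\pmod8$$
for some $a_{ik}\in\mathbb Z_2$. This proves condition 2.

### Condition 3

Modulo the Weyl group, $G$ consists of diagram symmetries.

**Nos. 1–4.** By the proof of Lemma 5, sign changes and transpositions of the $A_6$ have spinor norms 2 and 1 at the prime 7. The other generators also have spinor norm 1 or 2. Both numbers are squares modulo 7.

**No. 5.** Generators are $-1_{A_2}$, the flips of $A_3$ and $h$, and the transposition of the two $A_1$. The flip of $h$ acts on $M$ as $-1_S$, so it accounts for the sign change of $A_{11}$. For these generators, condition 3 is (F) or (L). Both hold because $\psi_2=1$ and $\delta\sigma=1$.

**Nos. 7–9.** Generators are the flips of $h$, $A_3$ and, in No. 7, $D_5$. In No. 9, no nontrivial symmetry of $D_6+2A_1$ preserves $K$. The values of $q$ above give $t_R^2/4\equiv1\pmod4$ for these components, so (L) holds.

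**Nos. 10–13.** An element of $G$ fixes $h$, hence fixes the generator of $K$. So the diagram symmetries in $G$ are generated by transpositions of equal components $A_{n-1}$, with $n=4$ or $8$. Such a transposition has $\theta=(-1,n)$ on $M$. It acts on $\mathcal D$ as $s_z$, where $z=\alpha-\alpha'$ and $q(z)=2(n-1)/n$. By Lemma 4, its spinor norm at 2 is congruent to 1 modulo $n$.

**No. 6.** The last computation covers the transposition of the two $A_7$. For $-1_{A_7}$, Lemma 4 gives $\theta_2=(1,-7)=(1,1)$. The generating symmetries of $2A_2$ have spinor norm 3, and $\lambda_8(3)=1$.

Thus each listed character is an obstruction. Together with §§5–7 and Proposition 2, this proves Theorem 1. ∎

## References

[AD] A. Akyol, A. Degtyarev, *Geography of irreducible plane sextics*, Proc. London Math. Soc. 111 (2015); arXiv:1406.1491.

[CS] J. H. Conway, N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, Springer.

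[DI] A. Degtyarev, I. Itenberg, *On real determinantal quartics*, arXiv:1007.3028.

[G1] Ç. Güneş Aktaş, *Classification of simple quartics up to equisingular deformation*, arXiv:1508.05251.

[G2] Ç. Güneş Aktaş, *Deformation classification of quartic surfaces with simple singularities*, Rev. Mat. Iberoam. 40 (2024), 503–536; arXiv:2304.05742.

[G3] Ç. Güneş Aktaş, *Classification of projective models of K3-surfaces*, arXiv:2610.16408.

[K] M. Kneser, *Quadratische Formen*, Springer, 2002.

[MM] R. Miranda, D. R. Morrison, *Embeddings of integral quadratic forms*, manuscript, 2009.

[N] V. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980), 103–167.

[O] O. T. O'Meara, *Introduction to Quadratic Forms*, Springer, 1963.

[Sh] I. Shimada, *Connected components of the moduli of elliptic K3 surfaces*, arXiv:1610.04706.

[Y] J.-G. Yang, *Enumeration of combinations of rational double points on quartic surfaces*, AMS/IP Stud. Adv. Math. 5 (1997), 275–312.

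[Z] H. Zassenhaus, *On the spinor norm*, Arch. Math. 13 (1962), 434–451.
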